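\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\bg}{\mathfrak g}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\mS}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\mC}{\mathcal C}
\newcommand{\mN}{\mathcal N}
\newcommand{\n}{\boldsymbol\nu}
\newcommand{\e}{\boldsymbol e}
\newcommand{\f}{\boldsymbol f}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Alexandrov's theorem in Carnot groups]{Alexandrov's theorem in Carnot groups for large mean curvature}
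\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Constant mean curvature. Alexandrov problem. Heisenberg group. Minkowski formula. Heintze--Karcher inequality. Killing fields}

\maketitle

\tableofcontents

\section{\textbf{Introduction}}

The aim of this paper is to classify the compact embedded hypersurfaces of large constant mean curvature in a Carnot group. Throughout, a Carnot group $\bG$ carries a left-invariant Riemannian metric for which the layers of its Lie algebra are mutually orthogonal. This is the metric on which Danielli, Garofalo and Nhieu built their calculus on hypersurfaces \cite{DGN}, with the study of constant mean curvature as a main motivation. In the Heisenberg group they recover the horizontal perimeter and the horizontal mean curvature as limits of the corresponding quantities for metrics of this kind.

In Euclidean space the classification is Alexandrov's theorem \cite{A}: a compact, connected, embedded hypersurface of constant mean curvature is a round sphere. His proof uses reflections. The integral proofs of Montiel and Ros \cite{MR} and of Brendle \cite{Bre} use a conformal vector field and a totally umbilical model. The first Heisenberg group $\mathbb H^1$, which is the Thurston geometry $\mathrm{Nil}_3$, has neither reflections nor totally umbilical surfaces. Whether Alexandrov's theorem holds there is a well-known problem, see \cite{DHM}, \cite{FM}. The same question arises in complex hyperbolic space.

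The classification results known to us require further information on the hypersurface. Abresch and Rosenberg \cite{AR} proved that an immersed \emph{sphere} of constant mean curvature in $\mathbb H^1$ is one of the rotational spheres of Tomter \cite{T}. Meeks, Mira, P\'erez and Ros \cite{MMPR} proved the uniqueness of such spheres in every homogeneous three-manifold. \emph{Minimizers} of small volume are nearly round, see \cite{N}. For the horizontal perimeter, Ritor\'e and Rosales \cite{RR} classified the compact $C^2$ critical points in $\mathbb H^1$ by means of their ruling by geodesics. Chen, Kao and Lien \cite{CKL1}, \cite{CKL2} have recently announced the classification of the \emph{stable} ones in the higher Heisenberg groups, and a proof of Pansu's conjecture. We know of no non-Abelian Carnot group, and no value of the mean curvature, for which the Riemannian Alexandrov problem had been solved.

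Our main result solves it for all large values, in every Carnot group. The mean curvature $H$ is the sum of the principal curvatures with respect to the outer normal. The proof also covers the homogeneous manifolds of negative curvature, which we regard as solvable Lie groups, see section \ref{S:groups}.

\begin{thrm}\label{T:main}
Let $\bG$ be a Carnot group, or a homogeneous Riemannian manifold of negative sectional curvature, of dimension $n+1\geq 3$. There exists $H_0>0$ such that, for every $H\geq H_0$, there is exactly one compact, connected, embedded hypersurface of constant mean curvature $H$ in $\bG$, up to left-translations. It is diffeomorphic to a sphere.
\end{thrm}

No assumption is made on the topology, area, diameter, curvature or Morse index of the hypersurface.

\begin{cor}\label{C:models}
Let $\mS$ be a compact, connected, embedded hypersurface of constant mean curvature $H\geq H_0$.
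\begin{itemize}
\item[(i)] In the Heisenberg group $\mathbb H^k$ with its standard metric, $\mS$ is a left-translate of a $U(k)$-invariant sphere. In particular, in $\mathrm{Nil}_3$ it cannot have positive genus.
\item[(ii)] In the complex and quaternionic hyperbolic spaces, and in the Cayley hyperbolic plane, $\mS$ is a geodesic sphere.
\end{itemize}
\end{cor}

\begin{cor}\label{C:volume}
For $\bG$ as in Theorem \ref{T:main} there exists $v_0>0$ such that every compact, connected, embedded hypersurface of constant mean curvature enclosing volume at most $v_0$ is one of the spheres of Theorem \ref{T:main}.
\end{cor}

These results fall short of the full Alexandrov problem. The constant $H_0$ comes from a compactness argument, and we prove nothing for $H<H_0$. For the regularized metric on $\mathbb H^k$ in which $X_1,\dots,X_{2k},\sqrt\ep\,T$ are orthonormal, the theorem applies when $H\geq H_0/\sqrt\ep$. It therefore does not reach the sub-Riemannian limit $\ep\to0$ with $H$ fixed.

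At the scale $1/H$ the metric is almost flat, but Theorem \ref{T:main} does not follow from Alexandrov's theorem by a blow-up. Since there is no bound on the diameter, the limit may be non-compact, for instance a cylinder or a triply periodic hypersurface. It may also be a packing of tangent spheres. Such degenerations do occur in other homogeneous spaces: the round $S^3$ contains embedded tori of arbitrarily large constant mean curvature. A global property of $\bG$ has to be used, and for us this is the existence of dilations.

We now describe the proof. Normalize the metric so that $H=n$. For a bounded domain $\Om$ with outer normal $\n$, and a field $S$ of symmetric endomorphisms, define the \emph{stress}
\begin{equation}\label{stress}
\T_\Om(S)=\int_{\p\Om}\big(\tr S-\la S\n,\n\ra\big)\,d\sigma-n\int_\Om\tr S\,dg .
\end{equation}
The dilations give the Minkowski formula $\T_\Om(\D)=0$, where $\D$ acts as multiplication by $j$ on the $j$-th layer. The Heintze--Karcher inequality \cite{HK}, \cite{MR} controls only $\T_\Om(I)$, and $\D$ is not close to a multiple of $I$, however large $H$ may be.

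In section \ref{S:chords} we overcome this by proving that the stress is non-negative in each single direction, up to a boundary term, see Theorem \ref{T:chords}. The inequality compares the normals at the two ends of a chord cut out by an orbit of a Killing field. It can be viewed as a localized infinitesimal form of Brock's continuous Steiner symmetrization \cite{Bro}, and it needs no reflection. In section \ref{S:stress} we deduce that $\T_\Om(\D)$ controls the deviation of $\Om$ from a union of unit balls, up to a small multiple of the area.

This error is still too large for a chain of spheres joined by tiny necks. Section \ref{S:deficit} describes the regions where $\Om$ has this form. It is a local version of the bubbling results of Ciraolo and Maggi \cite{CM}, Delgadino and Maggi \cite{DM}, and Julin and Niinikoski \cite{JN}. In section \ref{S:necks} we cut each neck along a disc of the same mean curvature, and show by the maximum principle that it pulls the two spheres together. The forces involved are those of Korevaar, Kusner and Solomon \cite{KKS}, and their sign is familiar from the gluing constructions of Kapouleas \cite{K}. The cuts produce no error term, and the two kinds of positivity are added in section \ref{S:proof}.

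\section{\textbf{Carnot groups and expanding groups}}\label{S:groups}

A Carnot group is a simply connected Lie group whose Lie algebra splits as $\bg=V_1\oplus\dots\oplus V_s$, with $[V_1,V_j]=V_{j+1}$ and $V_{s+1}=\{0\}$. Its dilations $\delta_t$ are the automorphisms which act on $V_j$ as multiplication by $t^j$.

More generally, let $\bG$ be a simply connected solvable Lie group of dimension $n+1\geq3$, with a left-invariant metric. We write $o$ for the identity, $L_g$ for left-translation, $dg$ for the Riemannian volume, and $d\sigma$ for surface measure. Right-invariant vector fields are Killing fields, since their flows consist of left-translations. The group $\bG$ is diffeomorphic to $\R^{n+1}$ and has no non-trivial compact subgroup. Hence the flow of a non-zero right-invariant field is a free and proper action of $\R$.

\begin{dfn}\label{D:exp}
We say that $\bG$ is \emph{expanding} if there exist a smooth vector field $Z$ and a smooth homomorphism $\om:\bG\to(0,\infty)$ such that:
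\begin{itemize}
\item[(i)] for every $g\in\bG$, the field $L_g^*Z-\om(g)Z$ is right-invariant;
\item[(ii)] the symmetric part $\D$ of $\nabla Z$ is positive definite at $o$.
\end{itemize}
\end{dfn}

By (i) we have $\D=\om\D_0$, with $\D_0$ left-invariant. We denote by $\lambda>0$ the least eigenvalue of $\D_0$.

\begin{prop}\label{P:examples}
Carnot groups and homogeneous manifolds of negative sectional curvature are expanding.
\end{prop}

\begin{proof}[\textbf{Proof}]
In a Carnot group let $\om=1$, and let $Z$ generate the flow $\delta_{e^t}$. Differentiating $\delta_{e^t}\circ L_g=L_{\delta_{e^t}g}\circ\delta_{e^t}$ at $t=0$ gives (i). The field $Z$ vanishes at $o$, and its derivative there is multiplication by $j$ on $V_j$. Since the layers are orthogonal, (ii) holds.

By a theorem of Heintze \cite{He}, a homogeneous manifold of negative curvature is isometric to a simply connected solvable group with a left-invariant metric. Moreover, $[\bg,\bg]$ has codimension one, and there is a unit vector $A\perp[\bg,\bg]$ with $\la[A,V],V\ra>0$ for all non-zero $V\in[\bg,\bg]$. Let $b:\bG\to\R$ be the homomorphism with $db=-\la A,\cdot\ra$, and put $\om=e^b$, $Z=-\om A$. Then $L_g^*Z=\om(g)Z$, and for a non-zero left-invariant $V$,
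\[
\la\nabla_VZ,V\ra=\om\big(\la A,V\ra^2+\la[A,V],V\ra\big)>0 .\qedhere
\]
\end{proof}

From now on $\bG$ is an expanding group. For $c\in\bG$ we denote by $K_c$ the right-invariant field with $K_c(c)=Z(c)$. Condition (i) gives
\begin{equation}\label{ZK}
L_c^*(Z-K_c)=\om(c)(Z-K_o),
\end{equation}
since the two sides differ by a right-invariant field and both vanish at $o$. Let $M$ be the derivative of $Z-K_o$ at $o$. Its symmetric part is $\D_0$.

\section{\textbf{The Minkowski formula and the small spheres}}\label{S:mink}

Let $\mS\subset\bG$ be a compact, connected, embedded hypersurface of constant mean curvature $H=\dv_{\mS}\n$. It bounds a bounded connected open set $\Om$. The divergence theorem, applied to $Z$ on $\mS$ and on $\Om$, gives the Minkowski formula
\begin{equation}\label{mink}
\int_{\mS}\big(\tr\D-\la\D\n,\n\ra\big)\,d\sigma=H\int_\Om\tr\D\,dg .
\end{equation}
In particular $H>0$.

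We put $\tau=n/H$ and multiply the metric by $\tau^{-2}$, so that $\mS$ has mean curvature $n$. \emph{All metric notions refer from now on to the rescaled metric, and $\tau$ is assumed small.} The constants $C$, and those implicit in $O(\cdot)$, depend only on the original metric, $Z$ and $\om$. The endomorphisms $\D$ and $M$ are unchanged.

In an orthonormal basis of $\bg\simeq\R^{n+1}$ the structure constants are now multiplied by $\tau$. We call $x\mapsto c\exp x$ the \emph{chart at $c$}. We write $B_R$ for the Euclidean ball of radius $R$ about the origin of a chart, and $B(a,R)$ for a geodesic ball. The following facts are immediate from the scaling and from \eqref{ZK}.
\begin{itemize}
\item[(G1)] The curvature is $O(\tau^2)$, $|\nabla\om|\leq C\tau\om$, and the volume is uniformly doubling at scales up to $1/\tau$.
\item[(G2)] In the chart at $c$ the metric is independent of $c$, depends smoothly on $\tau$, and is Euclidean for $\tau=0$. On bounded sets, charts at points a bounded distance apart differ by a translation, up to $O(\tau)$ in every $C^k$ norm.
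\item[(G3)] Let $E$ be a left-invariant unit field, and $K$ the right-invariant field with $K(a)=E(a)$. Then $|K-E|\leq C\tau R$ on $B(a,R)$, for $R\leq1/\tau$.
\item[(G4)] In the chart at $a$, for $x,c\in B_5$, we have $(Z-K_c)(x)=\om(a)\big(M(x-c)+O(\tau)\big)$.
\end{itemize}

We first deal with hypersurfaces that are already close to a single sphere. This is the usual Lyapunov--Schmidt reduction, see Ye \cite{Y}.

\begin{lemma}\label{L:sphere}
There exists $\ep_0>0$ such that, for small $\tau$, there is an embedded sphere $\mS_\tau$ of mean curvature $n$ with the following properties. It is invariant under all isometric automorphisms of $\bG$. Every hypersurface of mean curvature $n$ which, in some chart, is $\ep_0$-close in $C^3$ to the unit sphere is a left-translate of $\mS_\tau$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
For small $u\in C^{2,1/2}(S^n)$, let $H_\tau(u)$ be the mean curvature of the radial graph of $1+u$ in the chart at $o$. Its derivative in $u$ at $\tau=0$, $u=0$ is $-(\Delta+n)$. Let $P$ be the projection onto the first spherical harmonics. The map
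\[
u\mapsto(I-P)(H_\tau(u)-n)+Pu
\]
has invertible derivative there. Hence it has exactly one zero $u_\tau$ in a fixed neighborhood of $0$, and $u_\tau\to0$ as $\tau\to0$. Let $\mS_\tau$ be the corresponding graph. Isometric automorphisms act orthogonally in the chart, so they preserve $\mS_\tau$ by uniqueness.

We have $H_\tau(u_\tau)-n=\la\beta,\theta\ra$, $\theta\in S^n$, for some $\beta\in\R^{n+1}$. Let $K$ be right-invariant with $K(o)=\beta$. Since $K$ is Killing,
\[
0=\int_{\mS_\tau}(H_\tau(u_\tau)-n)\la K,\n\ra\,d\sigma=\Big(\frac{\sigma(S^n)}{n+1}+o(1)\Big)|\beta|^2 .
\]
Thus $\beta=0$, and $\mS_\tau$ has mean curvature $n$.

Finally, left-translation by $\exp y$ changes $Pu$ by a map which is $C^1$-close to $y\mapsto\la y,\theta\ra$. So a graph with small $C^3$ norm can be translated into one with $Pu=0$. If its mean curvature is $n$, it is then $\mS_\tau$.
\end{proof}

\section{\textbf{An inequality along the orbits of a Killing field}}\label{S:chords}

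The next result holds for every value of $\tau$, and does not use $Z$. For a Euclidean ball, with $K$ and $\chi$ constant, it is an equality.

\begin{thrm}\label{T:chords}
Let $U\subset\bG$ be a bounded open set whose boundary is smooth and has mean curvature at least $h>0$. Let $K\neq0$ be right-invariant, and put $a=\la K/|K|,\n\ra$ on $\p U$. Then for every Lipschitz function $\chi\geq0$,
\begin{equation}\label{chords}
h\int_U\chi\,dg\leq\int_{\p U}\chi\,(1-a^2)\,d\sigma+2\int_U|\nabla\chi|\,dg .
\end{equation}
\end{thrm}

Let $\phi_t$ be the flow of $K$. For $x\in U$ let $\ell(x)$ be the first positive time at which $\phi_t(x)\in\p U$. Since the flow is proper, $\ell\leq T$ for some $T<\infty$. Call an orbit \emph{regular} if it is nowhere tangent to $\p U$. By Sard's theorem, applied to $(p,t)\mapsto\phi_t(p)$ on $\p U\times\R$, the other orbits form a closed null set. On the regular orbits $\ell$ is smooth, and
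\[
Y^+=-\frac{\nabla\ell}{|\nabla\ell|}
\]
is the outer normal at the exit point, carried back by the flow. Its divergence there is the mean curvature at the exit point. The next lemma says that the discontinuities of $Y^+$ have a favorable sign.

\begin{lemma}\label{L:div}
One has $\dv Y^+\geq h$ in the sense of distributions in $U$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $d$ be the distance from $\bG\setminus U$. For large $\Lambda$ consider the Lipschitz function
\[
u_\Lambda(x)=\min_{t\geq0}\big\{t+\Lambda\,d(\phi_t(x))\big\}.
\]
A minimizing $t$ satisfies $t\leq\ell(x)$ and $d(\phi_t(x))\leq T/\Lambda$. Fix $U_0\Subset U$. For $\Lambda$ large and $x\in U_0$, we then have $t>0$, and $\phi_t(x)$ lies in a collar of $\p U$ on which $d$ is smooth. We claim that there is a function $\psi$, smooth near $x$, with $\psi\geq u_\Lambda$, $\psi(x)=u_\Lambda(x)$, and such that at $x$
\begin{equation}\label{support}
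K\psi=-1,\qquad|\nabla^2\psi|\leq C_\Lambda,\qquad-\dv\frac{\nabla\psi}{|\nabla\psi|}\geq h-\frac{C'}\Lambda .
\end{equation}
Here $C_\Lambda$ and $C'$ may depend on $U$ and $K$, but not on $x$, and $C'$ does not depend on $\Lambda$.

If $t<\ell(x)$, take $\psi=t+\Lambda\,d\circ\phi_t$. The first condition in \eqref{support} expresses the criticality of $t$. The others hold because $\phi_t$ is an isometry and $-\Delta d\geq h-C'd/T$ in the collar. If $t=\ell(x)$, minimality from the left gives $\la K,\n\ra\geq1/\Lambda$ at the exit point. The implicit function theorem then gives $\psi$ with $\psi(x)=t$ and $\phi_{\psi(y)}(y)\in\p U$ for $y$ near $x$. Its level sets are isometric copies of pieces of $\p U$, and \eqref{support} follows again.

A continuous function having at each point an upper support function with uniformly bounded Hessian is locally semiconcave. So $u_\Lambda$ is twice differentiable almost everywhere in $U_0$. At such points it satisfies the first and third conditions in \eqref{support}.

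Mollify $u_\Lambda$ in local coordinates in which $K$ is a coordinate field. The mollified functions $w$ satisfy $Kw=-1$, their gradients are bounded, and their Hessians are bounded from above. Hence $-\dv(\nabla w/|\nabla w|)$ is bounded from below. The first and second derivatives of $w$ converge almost everywhere to those of $u_\Lambda$. By Fatou's lemma,
\[
-\dv\frac{\nabla u_\Lambda}{|\nabla u_\Lambda|}\geq h-\frac{C'}{\Lambda}
\]
in the sense of distributions in $U_0$.

If the orbit of $x$ is regular, then $u_\Lambda=\ell$ near $x$ for large $\Lambda$. Indeed, the minimizing times are close to the exit time, where $t+\Lambda d\circ\phi_t$ is strictly decreasing in $t$. So $-\nabla u_\Lambda/|\nabla u_\Lambda|\to Y^+$ almost everywhere, and we may let $\Lambda\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:chords}}]
Define $Y^-$ in the same way, with $-K$ in place of $K$. Almost every point $p$ of $\{a\neq0\}\subset\p U$ lies on a regular orbit. It is then one end of an arc of the orbit contained in $U$. Let $p^*$ be the other end. Write $a^*=a(p^*)$ and $\chi^*=\chi(p^*)$, and let $\n^*$ be the normal at $p^*$, carried to $p$ by the flow. At $p$, one of the fields $Y^\pm$ has boundary value $\n$ and the other has boundary value $\n^*$. Since $aa^*<0$,
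\[
1+\la\n,\n^*\ra\leq1+\sqrt{1-a^2}\sqrt{1-a^{*2}}-|aa^*|\leq2\,(1-|aa^*|).
\]

Test the inequality $\dv\frac12(Y^++Y^-)\geq h$ with $\chi\min\{1,d/s\}$, and let $s\to0$. On $\{a=0\}$ we use only $|Y^\pm|\leq1$, and we put $a^*=0$ there. We obtain
\begin{equation}\label{half}
h\int_U\chi\,dg\leq\int_{\p U}\chi\,(1-|aa^*|)\,d\sigma+\int_U|\nabla\chi|\,dg .
\end{equation}

The flow preserves volume, and $|K|$ is constant on each orbit. Therefore the involution $p\mapsto p^*$ preserves the measure $|a|\,d\sigma$. Moreover, the volume of $U$ is obtained by integrating the arc length along the chords against $a\,d\sigma$ on $\{a>0\}$. It follows that
\begin{align*}
\int_{\p U}\chi\,(a^2-|aa^*|)\,d\sigma&=\int_{\{a>0\}}(\chi-\chi^*)(|a|-|a^*|)\,a\,d\sigma\\
&\leq\int_{\{a>0\}}|\chi-\chi^*|\,a\,d\sigma\leq\int_U|\nabla\chi|\,dg .
\end{align*}
Together with \eqref{half}, this proves \eqref{chords}.
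\end{proof}

\section{\textbf{Positivity of the stress}}\label{S:stress}

In this section $U$ is a bounded open set, not necessarily connected, whose boundary is smooth and has mean curvature at least $n-\tau$. Let $d$ be the distance from $\bG\setminus U$. For $p\in\p U$ let $\rho_U(p)$ be the largest $t$ such that $d=t$ at time $t$ on the inner normal geodesic from $p$. Thus $\rho_U(p)$ is the radius of the largest ball in $U$ which touches $\p U$ at $p$. The first lemma is the argument of \cite{HK}, \cite{MR}, with its remainder retained.

\begin{lemma}\label{L:HK}
There is $\rho_0=1+O(\tau)$ such that $\rho_U\leq\rho_0$ and
\begin{equation}\label{subh}
\Delta(\rho_0-d)^2\geq2(n+1)\qquad\text{in the sense of distributions in }U .
\end{equation}
Moreover,
\begin{equation}\label{HK}
(n+1)\int_U\om\,dg\leq\int_{\p U}\om\,\big(1-(1-\rho_U)_+^{n+1}+C\tau\big)\,d\sigma .
\end{equation}
\end{lemma}

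\begin{proof}[\textbf{Proof}]
Let $\kappa=C\tau$ be such that $\mathrm{Ric}\geq-n\kappa^2$, and define $\rho_0$ by $n\kappa\coth(\kappa\rho_0)=n-\tau$. Along an inner normal geodesic, for $t<\rho_U(p)$, the function $m=-\Delta d$ satisfies $m'\geq m^2/n-n\kappa^2$. Hence $\rho_U\leq\rho_0$, and
\[
m(t)\geq n\kappa\coth\big(\kappa(\rho_0-t)\big)\geq\frac n{\rho_0-t}.
\]
This gives \eqref{subh} almost everywhere. It holds in the sense of distributions because $d$ is locally semiconcave in $U$.

The Jacobian $J(p,t)$ of the normal exponential map satisfies $\p_t\log J=-m$, so $J\leq(1-t/\rho_0)^n$. The normal segments cover $U$ up to a null set, and $\om$ varies along each of them by a factor $1+O(\tau)$. Integration over $0<t<\rho_U(p)$ gives \eqref{HK}.
\end{proof}

\begin{prop}\label{P:coercive}
With $\T$ as in \eqref{stress}, one has
\[
\T_U(\D)\geq\int_{\p U}\om\,\big(n\lambda\,(1-\rho_U)_+^{n+1}-C\sqrt\tau\big)\,d\sigma .
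\]
\end{prop}

\begin{proof}[\textbf{Proof}]
Write $\D_0=\lambda I+\sum_j\mu_jE_j\otimes E_j$, with $\mu_j\geq0$ and $E_j$ left-invariant unit fields. By \eqref{HK},
\[
\T_U(\om I)\geq n\int_{\p U}\om\,\big((1-\rho_U)_+^{n+1}-C\tau\big)\,d\sigma,\qquad\int_U\om\,dg\leq\int_{\p U}\om\,d\sigma .
\]
So it suffices to show that $\T_U(\om\,E\otimes E)\geq-C\sqrt\tau\int_{\p U}\om\,d\sigma$ for each left-invariant unit field $E$.

Put $R=\tau^{-1/2}$. By (G1) there is a Lipschitz partition of unity $\zeta_i$, with $\zeta_i$ supported in a ball $B(a_i,2R)$ and $\sum_i|\nabla\zeta_i|\leq C/R$. Let $K^i$ be the right-invariant field which equals $E$ at $a_i$, and let $\hat K^i=K^i/|K^i|$. By (G3), $|\hat K^i-E|\leq C\sqrt\tau$ on the support of $\zeta_i$. Theorem \ref{T:chords}, with $h=n-\tau$ and $\chi=\om\zeta_i$, gives
\[
\T_U(\om\zeta_i\,\hat K^i\otimes\hat K^i)\geq-\tau\int_U\om\zeta_i\,dg-2\int_U|\nabla(\om\zeta_i)|\,dg .
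\]
We sum over $i$ and replace $\hat K^i$ by $E$. All the errors are bounded by $C\sqrt\tau\,\big(\int_U\om\,dg+\int_{\p U}\om\,d\sigma\big)$, which proves the claim.
\end{proof}

\section{\textbf{Regions of small deficit}}\label{S:deficit}

We return to $\mS=\p\Om$, of mean curvature $n$. We write $\rho=\rho_\Om$, and $d$ for the distance from $\bG\setminus\Om$. The \emph{deficit} at $a\in\bG$ is
\[
\E(a)=\int_{\mS\cap B(a,20)}(1-\rho)_+^{n+1}\,d\sigma .
\]
Consider the points $c$ such that $d(c)\geq3/4$ and $d(c)=\max_{\overline B(c,1/2)}d$. We fix a maximal $1$-separated set $\mC$ of such points, and call its elements \emph{centers}.

If $\rho(p)\geq1/2$, the principal curvatures of $\mS$ at $p$ are at most $1/\rho(p)+C\tau$, and their sum is $n$. So they are bounded, and $J(p,t)\geq1/2$ for $t\leq C^{-1}$. Since the normal segments are disjoint, we obtain
\begin{equation}\label{area}
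\sigma\big(\mS\cap B(a,40)\cap\{\rho\geq1/2\}\big)\leq C\qquad\text{for every }a\in\bG .
\end{equation}
In the same way, if $\rho(p)\geq1-\eta$ with $\eta$ small, all the principal curvatures at $p$ are $1+O(\eta+\tau)$. Therefore
\begin{equation}\label{jac}
J(p,t)=(1-t)^n+O(\eta+\tau),\qquad0\leq t\leq1/2 .
\end{equation}

We shall use two standard facts on hypersurfaces of bounded mean curvature, see \cite{Al}, \cite{Si}. By the monotonicity formula, $\sigma(\mS\cap B(p,s))\geq C^{-1}s^n$ for $p\in\mS$ and $s\leq1$. By Allard's theorem, if $s$ is small and this area is at most $1+\eta(n)$ times that of a flat disc of radius $s$, then $\mS$ is a single graph in a smaller concentric ball, with uniform $C^{1,1/2}$ bounds.

\begin{prop}\label{P:structure}
For every $\ep>0$ there exists $\delta\in(0,\ep)$ with the following property. If $\tau\leq\delta$ and $\E(a)\leq\delta$, then in the chart at $a$ there is a family $\mathcal B$ of pairwise disjoint open Euclidean unit balls such that:
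\begin{itemize}
\item[(a)] every point of $\mC\cap B_{10}$ is within $\ep$ of the center of a ball of $\mathcal B$, and $\Om\cap B_{10}$ lies in the $\ep$-neighborhood of the union of these balls.
\end{itemize}
Furthermore, each ball $B\in\mathcal B$ with center in $B_{10}$ has these properties:
\begin{itemize}
\item[(b)] it contains exactly one point of $\mC$, and $\Om$ contains the concentric ball of radius $1-\ep$;
\item[(c)] over the part of $\p B$ at distance more than $3\ep$ from the other balls, the portion of $\mS$ within $\ep$ of $\p B$ is a radial graph with $C^3$ norm at most $\ep$.
\end{itemize}
\end{prop}

\begin{proof}[\textbf{Proof}]
Consider sequences $\mS_j=\p\Om_j$ and $a_j$ with $\tau_j\to0$ and $\E(a_j)\to0$, and work in the chart at $a_j$. It suffices to prove the conclusion for large $j$ along a subsequence. We may assume that the distance functions $d_j$ converge locally uniformly to a $1$-Lipschitz function $d_\infty$, with $0\leq d_\infty\leq1$. Let $\mathcal B$ be the family of unit balls centered at the points of $\{d_\infty=1\}$.

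\emph{Step 1.} Let $B\in\mathcal B$ have center $z$. On $B$ we have $d_\infty\geq1-|x-z|>0$. By \eqref{subh}, the function $(1-d_\infty)^2-|x-z|^2$ is subharmonic in $B$. It is non-positive and vanishes at $z$, so it vanishes identically. Thus $d_\infty=1-|x-z|$ on $\overline B$. It follows that the balls of $\mathcal B$ are pairwise disjoint. It also follows that compact subsets of $B$ lie in $\Om_j$ for large $j$, and that every point of $\p B$ is a limit of points of $\mS_j$.

\emph{Step 2.} Since $\E(a_j)\to0$, there are $\eta_j\to0$ such that the area of $\mS_j\cap B_{19}\cap\{\rho_j<1-\eta_j\}$ tends to zero. By the lower area bound, a limit point $q\in B_{19}$ of the $\mS_j$ is also a limit of points at which $\rho_j\to1$. The centers of the corresponding inscribed balls subconverge to a point at which $d_\infty=1$. Hence $q$ lies on the boundary of a ball of $\mathcal B$.

\emph{Step 3.} Let $q\in B_{19}$ lie on the boundary of exactly one ball $B\in\mathcal B$, with center $z$. Let $Q$ be a small closed ball about $q$ which meets the closure of no other ball of $\mathcal B$. At points of $\mS_j\cap Q$ with $\rho_j\geq1-\eta_j$, the centers of the inscribed balls converge uniformly to $z$. The normal segments of length $1/2$ from these points are disjoint, and lie in an $o(1)$-neighborhood of
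\[
\{z+s(y-z)\mid y\in\p B\cap Q,\ 1/2\leq s\leq1\}.
\]
Comparing volumes by means of \eqref{jac}, and using Step 2, we find
\[
\limsup_{j\to\infty}\sigma(\mS_j\cap Q)\leq\sigma(\p B\cap Q).
\]
By Allard's theorem and the Schauder estimates, near $q$ the hypersurface $\mS_j$ is a single graph which converges smoothly to $\p B$. This gives (c).

\emph{Step 4.} Suppose that $x\in B_{17}$ lies in no ball of $\mathcal B$, and that $d_\infty(x)>0$. The open ball of radius $d_\infty(x)$ about $x$ contains no limit point of the $\mS_j$, so it is disjoint from all the balls of $\mathcal B$. Its boundary contains a limit point $q$. By Step 2, it is externally tangent at $q$ to a ball of $\mathcal B$. Three disjoint balls have no common boundary point, so Step 3 applies at $q$. But then $\Om_j$ lies on both sides of a single sheet of its boundary, which is impossible.

Hence, in $B_{17}$, the function $d_\infty$ vanishes outside the balls of $\mathcal B$. With Step 2, this proves the inclusion of $\Om_j\cap B_{10}$ in (a).

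\emph{Step 5.} A limit of centers in $B_{16}$ is a local maximum point of $d_\infty$ with $d_\infty\geq3/4$. It is therefore the center of a ball of $\mathcal B$. Conversely, let $z\in B_{12}$ be the center of such a ball. The maximum points of $d_j$ in $\{|x-z|\leq3/4\}$ converge to $z$, and are among the points considered in the definition of $\mC$. By maximality there is a center within distance $1$ of them, and it must converge to $z$. By the separation of $\mC$ there is only one. This completes the proof of (a) and (b).
\end{proof}

\section{\textbf{The force carried by a neck}}\label{S:necks}

We now fix the constants. Since the symmetric part of $M$ is at least $\lambda$, we can choose $r\in(0,1/100)$ such that
\begin{equation}\label{cone}
\la Mv,w\ra\geq\lambda/2\qquad\text{whenever $v,w$ are within $10r$ of the same unit vector.}
\end{equation}
Next we take $\ep>0$ sufficiently small in terms of $r$ and $\ep_0$, and let $\delta$ be given by Proposition \ref{P:structure}. Finally, $\tau$ will be sufficiently small in terms of $\delta$. In this section constants may depend on $r$.

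Let
\[
\mN=\{a\in\bG\mid\E(a)>\delta\},
\]
and let $\mN_s$ be the open $s$-neighborhood of this bounded set. We call a center \emph{free} if it does not belong to $\mN_{30}$. Proposition \ref{P:structure} applies at all points within distance $30$ of a free center. By (G2), its balls agree up to $C\ep$ with the geodesic unit balls about the centers.

Two distinct centers are \emph{adjacent} if their distance is less than $2+r^2$. We consider the adjacent pairs which contain at least one free center. In each pair we name one center $c'$ the \emph{host} and the other $c$ the \emph{guest}, in such a way that the guest is free.

For such a pair, let $\e$ be the unit vector in the direction of $c$ in the chart at $c'$. We use the coordinates
\[
(y,t)\mapsto c'\exp(t\e)\exp(y),\qquad y\perp\e .
\]
They are $O(\tau)$-close to the chart at $c'$, and translations in $t$ are isometries. The \emph{box} of the pair is
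\[
W=\{|y|\leq r,\ |t-1|\leq r\}.
\]
We record three consequences of Proposition \ref{P:structure}.
\begin{itemize}
\item[(B1)] The box $W$ is within $2r$ of the unit balls about $c$ and $c'$, and at distance more than $1/2$ from those about the other centers. Indeed, any other center is at distance at least $2-C\ep$ from $c$ and $c'$, hence more than $1.7$ from their midpoint. In particular, distinct boxes are disjoint.
\item[(B2)] A point within $1+r^2/10$ of two distinct centers, one of them free, lies in the interior of their box.
\item[(B3)] Over $r/2\leq|y|\leq2r$, the part of $\mS$ near the unit sphere about $c'$ is a graph $t=u(y)$, which is $C\ep$-close in $C^3$ to $\sqrt{1-|y|^2}$. The set $\Om$ lies below it.
\end{itemize}
Let $\Gamma=\{|y|=r,\ t=u(y)\}$.

The mean curvature of the graph of a function $w(y)$, with respect to the upward normal, has the form
\begin{equation}\label{operator}
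\mathcal H(w)=-a^{ij}(y,\nabla w)\,w_{ij}+b(y,\nabla w),\qquad(a^{ij})>0 .
\end{equation}
Its linearization has no term of order zero, so the Dirichlet problem for it is uniquely solvable. By the implicit function theorem there is a smooth function $v$ on $\{|y|\leq r\}$, $C\ep$-close in $C^2$ to $\sqrt{1-|y|^2}$, such that $\mathcal H(v)=n$, and $v=u$ for $|y|=r$. We denote by $\Delta$ its graph, a disc with boundary $\Gamma$, and by $\n_\Delta$ its upward normal.

\begin{lemma}\label{L:disc}
The part of $W$ strictly below $\Delta$ is contained in $\Om$. Moreover, either $\Delta\subset\mS$, or else $\Delta\setminus\Gamma\subset\Om$ and $\p_{|y|}(u-v)<0$ for $|y|=r$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $\Delta_s$ be the graph of $v-s$. It has mean curvature $n$. By (B3) and Proposition \ref{P:structure}(b), we have $\Delta_{1/2}\subset\Om$, and $\p\Delta_s\subset\Om$ for $0<s\leq1/2$. Decrease $s$ from $1/2$, and suppose that $\Delta_s$ first meets $\mS$ at an interior point for some $s\geq0$. The points just below $\Delta_s$ are in $\Om$. So the two hypersurfaces are tangent there, with the same normal, and $\mS$ lies on one side of $\Delta_s$. The strong maximum principle gives $\Delta_s\subset\mS$, and this forces $s=0$.

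If there is no such contact, then $\Delta\setminus\Gamma\subset\Om$. In that case $u-v>0$ for $r/2\leq|y|<r$, and Hopf's boundary lemma gives the last assertion.
\end{proof}

In the second case of the lemma we call $\Delta$ a \emph{cut}. Let $\boldsymbol\mu$ be the unit conormal of $\mS$ along $\Gamma$ which points into the box, and let $\boldsymbol\mu_\Delta$ be the outer unit conormal of $\Delta$. The \emph{force} of the cut is
\[
\f=\boldsymbol\mu+\boldsymbol\mu_\Delta .
\]
In the normal plane of $\Gamma$, the vector $\boldsymbol\mu$ is obtained from $-\boldsymbol\mu_\Delta$ by an upward rotation through a small positive angle. So $\f$ is a positive multiple of $\n+\n_\Delta$, and its direction is within $3r$ of $\e$.

\begin{lemma}\label{L:force}
On the boundary $\Gamma$ of a cut, with host $c'$ and guest $c$, one has
\[
\la Z-K_c,\f\ra<0,\qquad\la K_{c'}-K_c,\f\ra<0 .
\]
\end{lemma}

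\begin{proof}[\textbf{Proof}]
In the chart at $c'$, (G4) gives
\[
Z-K_c=-\om(c')\big(M(c-x)+O(\tau)\big),\qquad K_{c'}-K_c=-\om(c')\big(Mc+O(\tau)\big).
\]
For $x\in\Gamma$, both $c-x$ and $c/2$ are within $3r$ of $\e$. The conclusion follows from \eqref{cone}.
\end{proof}

We now use the cuts to divide $\Om$. Give each free center a label of its own, and give all the other centers the label $\infty$. Points of $\Om$ outside the cuts are labeled as follows.
\begin{itemize}
\item In a box, points below $\Delta$ receive the label of the host, and points above $\Delta$ that of the guest.
\item Outside the boxes, a point within $1+r^2/10$ of a free center receives the label of that center. All remaining points receive the label $\infty$.
\end{itemize}

The labeling is well defined and locally constant. Indeed, by (B2) and Proposition \ref{P:structure}(a), no point of $\Om$ outside the interiors of the boxes is at distance exactly $1+r^2/10$ from a free center. By (B1) and (B3), a point of $\Om\cap\p W$ is within $1+C\ep$ of the host if it lies below $\Delta$, and within $1+C\ep$ of the guest if it lies above $\Delta$. So the two rules agree on $\p W$.

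Let $\Om_c$ be the set of points with the label of the free center $c$, and let $\Om'$ be the set with the label $\infty$. We call these sets \emph{cells}. Since guests are free, $\Om'$ lies below every cut which it borders.

\begin{prop}\label{P:negative}
One has $\T_{\Om'}(\D)\leq0$, and the inequality is strict if there is at least one cut. Here $\T_{\Om'}(\D)=0$ if $\Om'$ is empty.
\end{prop}

\begin{proof}[\textbf{Proof}]
Let $U$ be a cell and $V$ a smooth vector field. For each cut $\Delta$ bordering $U$, put $\iota_\Delta=1$ if $U$ lies below it, and $\iota_\Delta=-1$ otherwise. We apply the divergence theorem on $\mS\cap\p U$, on the cuts, and on $U$. Since $\mS$ and the cuts have the same mean curvature $n$, the normal components cancel, and we obtain
\begin{equation}\label{cell}
\int_{\mS\cap\p U}\dv_{\mS}V+\sum_\Delta\iota_\Delta\int_\Delta\dv_\Delta V-n\int_U\dv V=\sum_\Delta\iota_\Delta\int_{\p\Delta}\la V,\f\ra .
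\end{equation}

For $U=\Om_c$ we take $V=K_c$. This is a Killing field, so the left-hand side vanishes. For $U=\Om'$ we take $V=Z$. Then all the $\iota_\Delta$ equal $1$, and the left-hand side is $\T_{\Om'}(\D)$.

Now add \eqref{cell} over all the cells. A cut with a free host contributes $\int_\Gamma\la K_{c'}-K_c,\f\ra$. Any other cut contributes $\int_\Gamma\la Z-K_c,\f\ra$. Each of these terms is negative by Lemma \ref{L:force}.
\end{proof}

\section{\textbf{Proof of the main results}}\label{S:proof}

We keep the notation of section \ref{S:necks}. It remains to bound $\T_{\Om'}(\D)$ from below.

\begin{prop}\label{P:positive}
If $\tau$ is sufficiently small in terms of $\delta$, then $\T_{\Om'}(\D)\geq0$, and the inequality is strict if $\mN\neq\varnothing$.
\end{prop}

\begin{proof}[\textbf{Proof}]
Let $x\in\Om\setminus\mN$. By Proposition \ref{P:structure}, $x$ is within $1+C\ep$ of a center. If all the centers within $3/2$ of $x$ are free, then $x\notin\Om'$. It follows that $\overline{\Om'}\subset\mN_{32}$. In particular, $\Om'$ is empty if $\mN$ is empty. We assume from now on that $\mN\neq\varnothing$, and put
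\[
I=\int_{\mS\cap\mN_{20}}\om\,(1-\rho)_+^{n+1}\,d\sigma>0 .
\]
The set $\mN_{20}$ is at distance at least $10$ from the free centers. So $\Om'$ coincides with $\Om$ in a neighborhood of it.

\emph{Step 1: the area of $\p\Om'$.} Let $\{a_i\}$ be a maximal $1$-separated subset of $\mN$. The balls $B(a_i,20)$ have bounded overlap and $\E(a_i)>\delta$. Hence
\[
\sum_i\om(a_i)\leq CI/\delta .
\]
The balls $B(a_i,33)$ cover $\p\Om'$. In each of them, the following three parts of $\p\Om'$ have area at most $C$:
\begin{itemize}
\item the cuts, since the centers are $1$-separated;
\item the part of $\mS$ where $\rho\geq1/2$, by \eqref{area};
\item the part of $\mS\setminus\mN_{20}$ where $\rho<1/2$, since it is covered by a bounded number of unit balls about points at which $\E\leq\delta$.
\end{itemize}
What remains is $\mS\cap\mN_{20}\cap\{\rho<1/2\}$, on which the integral of $\om$ is at most $2^{n+1}I$. Therefore
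\begin{equation}\label{areaprime}
\int_{\p\Om'}\om\,d\sigma\leq CI/\delta .
\end{equation}

\emph{Step 2: rounding the edges.} The boundary of $\Om'$ is smooth, with mean curvature $n$, except along the boundaries $\Gamma$ of its cuts. Extend $v$ smoothly across $|y|=r$. By Lemma \ref{L:disc}, near $\Gamma$ we have
\[
\Om'=\{t<\min(u,v)\},\qquad\nabla(u-v)\neq0 .
\]
Let $\varphi$ be a smooth even function with $\varphi(\xi)=|\xi|/2$ for $|\xi|\geq1$, and $\varphi''>0$ on $(-1,1)$. For small $s>0$, replace $\min(u,v)$ near $\Gamma$ by
\[
w_s=\frac{u+v}2-s\,\varphi\Big(\frac{u-v}s\Big)\leq\min(u,v).
\]
With $\theta=\frac12-\varphi'\in[0,1]$ we have
\begin{align*}
\nabla w_s&=\theta\nabla u+(1-\theta)\nabla v,\\
D^2w_s&=\theta D^2u+(1-\theta)D^2v-\frac{\varphi''}s\,\nabla(u-v)\otimes\nabla(u-v).
\end{align*}
By \eqref{operator}, on the strip $|u-v|\leq s$,
\[
\mathcal H(w_s)\geq n-C_1s-C_1\theta(1-\theta)+\frac{\varphi''}{C_1s},
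\]
where $C_1$ depends on $u$ and $v$ but not on $s$. Where $\varphi''\geq\sqrt s$, the last term dominates the negative ones for small $s$. Where $\varphi''<\sqrt s$, the argument of $\varphi$ is close to $\pm1$, so $\theta(1-\theta)\to0$ uniformly as $s\to0$.

For small $s$ we thus obtain a smooth open set $U_s\subset\Om'$ whose boundary has mean curvature at least $n-\tau$. As $s\to0$, the volume and the area of the modified parts tend to zero.

\emph{Step 3.} Since $U_s\subset\Om$, we have $\rho_{U_s}\leq\rho$ on $\mS\cap\mN_{20}$. Apply Proposition \ref{P:coercive} to $U_s$, let $s\to0$, and use \eqref{areaprime}. This gives
\[
\T_{\Om'}(\D)\geq\Big(n\lambda-\frac{C\sqrt\tau}\delta\Big)I,
\]
which is positive for small $\tau$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:main}}]
By Proposition \ref{P:examples} the group $\bG$ is expanding. Take $H_0$ so large that $\tau=n/H$ meets all the smallness requirements above whenever $H\geq H_0$. Existence is then given by Lemma \ref{L:sphere}.

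Let $\mS=\p\Om$ be any hypersurface as in the statement. Propositions \ref{P:negative} and \ref{P:positive} together show that $\mN$ is empty and that there is no cut. So all centers are free, and the labeling is locally constant on the connected set $\Om$. Each center carries its own label, so there is at most one center. By Proposition \ref{P:structure} there is exactly one.

We apply Proposition \ref{P:structure} at this center. Since no other ball is nearby, $\mS$ is a radial graph over a whole unit sphere, with $C^3$ norm at most $\ep$. By Lemma \ref{L:sphere}, $\mS$ is a left-translate of $\mS_\tau$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C:models}}]
The group $U(k)$ acts on $\mathbb H^k$ by isometric automorphisms, so (i) follows from Lemma \ref{L:sphere}. In the spaces in (ii), geodesic spheres have constant mean curvature, and it takes every sufficiently large value. After increasing $H_0$ if necessary, (ii) follows from the uniqueness in Theorem \ref{T:main}.
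\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C:volume}}]
We return to the original metric. Cover $\bG$, with bounded overlap, by balls $B$ of a fixed small radius. If the volume $|\Om|$ is at most $|B|/2$, the relative isoperimetric inequality gives
\[
|\Om\cap B|\leq C|\Om|^{1/(n+1)}\sigma(\mS\cap B).
\]
The weight $\om$ varies by a bounded factor on each ball. Summing over the balls, we obtain
\[
\int_\Om\om\,dg\leq C|\Om|^{1/(n+1)}\int_{\mS}\om\,d\sigma .
\]
The left-hand side of \eqref{mink} is at least $n\lambda\int_{\mS}\om\,d\sigma$. Hence $H\geq C^{-1}|\Om|^{-1/(n+1)}$, which exceeds $H_0$ when $|\Om|$ is small.
\end{proof}

\end{document}
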